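# The dilute Skyrme lattice of a quantum Hall ferromagnet without an ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-density ground state energy of the nonlinear σ (NLσ) model of a quantum Hall ferromagnet, with its Zeeman and Coulomb terms, by minimizing over all periodic spin textures. No superposition rule, pair approximation or lattice is assumed. At every nonzero Zeeman coupling we obtain the first three terms of the energy per unit charge: the least energy per charge of an isolated skyrmion, a triangular Madelung term of order $|1-\nu|^{1/2}$, and a term of order $|1-\nu|^{3/2}$ fixed by the charge radius of the skyrmion. We also prove that the charge of a ground state collects into skyrmions with local triangular order. The fraction of defects is $O(|1-\nu|^{1/3})$, uniformly in the size of the system. The proof reduces the field theory to point charges and then applies the recent theorem on the universal optimality of the triangular lattice.

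## I. INTRODUCTION

Charge added to a quantum Hall ferromagnet at $\nu=1$ enters in the form of skyrmions [1,2], and Hartree-Fock calculations indicate that they crystallize [3]. Which crystal the NLσ-model predicts has long been debated. Green *et al.* [4] and Rao *et al.* [5] compared trial textures. Abolfath and Ejtehadi [6] assumed a superposition rule for distant skyrmions and obtained a Coulomb plus XY pair interaction. From it they inferred a triangular lattice near $\nu=1$ and a square lattice at higher density. Timm *et al.* [7] compared the Bravais and honeycomb lattices numerically for a similar pair interaction. At weak Zeeman coupling skyrmions are expected to bind in pairs [8], and simulated annealing of the full model by Walet and Weidig [9] pointed to a triangular lattice of such pairs. Each of these works examines selected states or a simplified energy. To our knowledge, no lower bound has been given that singles out a lattice among all textures.

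Here we give such a bound in the dilute regime, together with an upper bound that matches it through order $|1-\nu|^{3/2}$. This establishes the local triangular order proposed in Ref. 6 for the field theory itself. It also identifies the charge on each site through a one-skyrmion variational problem, and gives a power-law correction that is absent from the final pair energies of Refs. 6 and 7.

The closest rigorous results concern liquid drops. Frank, Lewin and Seiringer [10] obtained two terms of the dilute expansion in the thermodynamic limit. Muratov [11] obtained exact crystallization of planar drops when their number is fixed or grows slowly enough. Those models have a nonnegative, bounded charge density. The skyrmion density has neither property, and a texture can be divided only into pieces of integer charge. Most of our work deals with these differences.

We use one deep external result, the universal optimality of the triangular lattice. It was conjectured by Cohn and Kumar, and its proof appears in a 2026 preprint [12] which we take as given. A separate proof of the Coulomb case has been announced [13]. We need this result only in Secs. III E and III F, where we pass from Gaussians to the Coulomb kernel in the manner of Ref. 14.

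## II. THE NLσ-MODEL AT FINITE SKYRMION DENSITY

Let $\rho_s$ be the spin stiffness, $\tilde g>0$ the Zeeman energy and $\ell_0$ the magnetic length. We measure energies in units of $\rho_s$ and lengths in units of $\kappa^{-1}$, where $\kappa^2=\tilde g/(2\pi\ell_0^2\rho_s)$. The energy of a unit vector field $\mathbf m$ is then [1,6]

$$E=F+\frac\gamma2D(\rho),\qquad F=\int f,\qquad f=\tfrac12|\nabla\mathbf m|^2+\tfrac12|\mathbf m-\hat z|^2. \tag{1}$$

Here $\gamma=e^2\kappa/(\epsilon\rho_s)$, and $\rho=\mathbf m\cdot(\partial_1\mathbf m\times\partial_2\mathbf m)/4\pi$ obeys $|\rho|\le f/4\pi$. We write $F(\mathbf m;A)$, or $F(A)$, for $\int_Af$. The Coulomb form is $D=D_0$, where

$$D_v(\rho)=\frac2{\sqrt\pi}\int_v^\infty du\iint\rho(x)\rho(y)\,e^{-u^2|x-y|^2}dx\,dy\ \ge0. \tag{2}$$

The kernel of $D_v$ is $W(r)=\operatorname{erfc}(vr)/r$. The associated bilinear form is written $D_v(\cdot,\cdot)$.

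A *planar texture* is an $H^1_{\rm loc}$ field on $\mathbb R^2$ with $E<\infty$. Its charge $Q=\int\rho$ is an integer. We define

$$\mu=\inf_{Q\ge1}\frac EQ\ \ge4\pi,\qquad G=E-\mu Q\ \ge0. \tag{3}$$

A texture with $Q\ge1$ and $G=0$ is called *optimal*. Let $Q_*$ be the largest charge of an optimal texture. Let $P_*$ be the infimum of $\int|x-\bar x|^2\rho$ over optimal textures of charge $Q_*$, where $\bar x$ is the center of charge. We show in Sec. III B that optimal textures exist and that both numbers are finite.

A *periodic texture* may have any period cell $\mathbb T$. Its charge $N$ and its energies are counted per cell, so in Eq. (2) we take $x\in\mathbb T$ and $y\in\mathbb R^2$. Its density is $n=N/|\mathbb T|=|1-\nu|\rho_s/\tilde g$. The neutralizing background removes the zero Fourier mode from the Coulomb energy. Since $\hat W(k)=2\pi\operatorname{erf}(|k|/2v)/|k|$, we have

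$$E-\mu N\ \ge\ G_v-\frac{\gamma\sqrt\pi}{v}\,nN,\qquad G_v=F+\frac\gamma2D_v(\rho)-\mu N, \tag{4}$$

with equality in the limit $v\to0$. The ground state energy $\mathcal E(n)$ is the infimum of $E/N$ over all periodic textures of density $n$. We may always replace the cell by a large multiple of itself.

Let $\Lambda_\varrho$ be the triangular lattice of density $\varrho$, with the origin omitted. Its Madelung energy per point is $-c_M\sqrt\varrho$, with $c_M\simeq1.9605$ [15]. We also put $\zeta=\sum_{\Lambda_1}|x|^{-3}\simeq8.893$.

**Theorem 1.** *For every $\gamma>0$, as $n\to0$,*

$$\mathcal E(n)=\mu-c_M\gamma\sqrt{Q_*n}+\frac{\gamma\zeta}4P_*\Big(\frac n{Q_*}\Big)^{3/2}+o(n^{3/2}). \tag{5}$$

**Theorem 2.** *There are $C,\delta_0>0$, depending only on $\gamma$, with the following property. Let $n\le\delta\le\delta_0$, let $a$ be the spacing of $\Lambda_{n/Q_*}$, and let a periodic texture of density $n$ have $E/N\le\mathcal E(n)+\delta\sqrt n$. Then $\rho=\rho'+\sum_i\tau_i$, where $\tau_i$ has charge $q_i\in\{1,\dots,Q_*\}$ and center $y_i$, and*

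$$\int(1+|x-y_i|^3)|\tau_i|\le C,\qquad\int_{\mathbb T}|\rho'|\le C\delta\sqrt n\,N.$$

*For all but $C\delta^{1/3}N$ indices $i$ per cell, $q_i=Q_*$ and exactly six other centers lie within $3a/2$ of $y_i$. The sum of $(|y_i-y_j|/a-1)^2$ over these neighbor pairs is at most $C\delta^{1/3}N$.*

For ground states and minimizing sequences one may take $\delta=n$.

We shall use two results from the literature.

**(U)** For every $u>0$ and every periodic point set of density $\varrho$, the average over $i$ of $\sum_{j\ne i}e^{-u^2|y_i-y_j|^2}$ is at least $\Theta_\varrho(u)=\sum_{\Lambda_\varrho}e^{-u^2|x|^2}$ [12].

**(J)** If unit vector fields with bounded $F$ converge weakly in $H^1_{\rm loc}$, then along a subsequence their charge densities converge vaguely to that of the limit plus finitely many point masses [16].

## III. SKYRMION INTERACTION

Constants $C$ and $c$ depend only on $\gamma$, unless a subscript says otherwise. We write $B_r(x)$ for the disc of radius $r$ about $x$.

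### A. Cutting a texture

Let $\Sigma$ be a line, or a circle of radius at least 2, with sides $\Omega_\pm$. For a planar texture put

$$\eta=\int_\Sigma f,\qquad I=\int_{\Omega_+}\!\int_{\Omega_-}\frac{\rho(x)\rho(y)}{|x-y|},\qquad\bar I=\int_{\Omega_+}\!\int_{\Omega_-}\frac{f(x)f(y)}{|x-y|}.$$

Label parallel lines by their offset $t$, or concentric circles by their radius $t$. Those that separate $x$ from $y$ have measure at most $|x-y|$. Hence

$$\int\eta\,dt\le F,\qquad\int\bar I\,dt\le F^2. \tag{6}$$

Almost every cut therefore has finite $\eta$ and $\bar I$, and on almost every cut $\mathbf m$ restricts to an $H^1$ curve. We use only such cuts.

**Lemma 1.** *If $\eta\le M$, there are fields $\mathbf m_\pm$ equal to $\mathbf m$ on $\Omega_\pm$ and to $\hat z$ beyond an adjacent collar of unit width. Each collar contributes at most $C_M\eta$ to $F$. The collar charge densities $\sigma_\pm$ have opposite integrals, and*

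$$\|\sigma_\pm\|_1+\sup_x\int\frac{|\sigma_\pm(y)|}{|x-y|}dy\le C_M\eta. \tag{7}$$

*Proof.* Let $\mathbf u(s)=\mathbf m|_\Sigma$ and $p=|\mathbf u-\hat z||\mathbf u'|\le f$. The part of the curve $\mathbf u$ with $|\mathbf u-\hat z|\ge1$ has length at most $M$. Take $c/r^2$ points of the southern hemisphere at mutual distances at least $4r$. A curve that comes within $r$ of all of them has length at least $c/r$ in that region. So $\mathbf u$ misses a cap of some radius $r_M$ centered in the southern hemisphere.

Stereographic projection from the center of this cap maps its complement onto a disc in a bi-Lipschitz way. In this disc we interpolate linearly from $\mathbf u(s)$ to $\hat z$ as the distance $t$ from $\Sigma$ runs over $[0,1]$. This gives

$$|\mathbf m_\pm-\hat z|+|\partial_t\mathbf m_\pm|\le C_M|\mathbf u-\hat z|,\qquad|\partial_s\mathbf m_\pm|\le C_M|\mathbf u'|.$$

The energy bound follows, and $|\sigma_\pm|\le C_Mp(s)$. The two collars carry the same homotopy with opposite orientations, so their charges are opposite.

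The Sobolev inequality $\sup|\mathbf u-\hat z|^2\le C\eta$ gives $\|p\|_1+\|p\|_2\le C\eta$. Integrating $1/|x-y|$ across the collar leaves at most a logarithmic singularity in $s$, which is square integrable. This proves Eq. (7). ∎

The charges of $\mathbf m_\pm$ add up to $Q$. Also $D(\rho)=D(\rho1_{\Omega_+})+D(\rho1_{\Omega_-})+2I$, so $I\le E/\gamma$. Adding the collars gives

$$G(\mathbf m_+)+G(\mathbf m_-)\le G(\mathbf m)-\gamma I+C_M(1+Z)\eta. \tag{8}$$

By Eq. (7) we may take $Z=F(\mathbf m)$. If $I\ge0$, the Cauchy-Schwarz inequality for $D$ also allows $Z=\sqrt{E(\mathbf m)}$.

### B. Fission of the skyrmions

We first treat bounded energies by concentration-compactness [17].

**Lemma 2.** *Let $F(\mathbf m_k)$ be bounded, $Q(\mathbf m_k)\ge1$ and $G(\mathbf m_k)\to0$. Along a subsequence there are centers $x_k^1,\dots,x_k^p$, $p\geq1$, with diverging mutual distances. Seen from each center, $\rho_k$ converges vaguely to the charge density of an optimal texture. Moreover,*

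$$\lim_{R\to\infty}\limsup_kF\Big(\mathbf m_k;\mathbb R^2\setminus\bigcup_jB_R(x_k^j)\Big)=0.$$

*Proof.* Suppose that $F(B_1(x))$ is small for all $x$. By the Poincaré inequality, the averages of $\mathbf m$ over discs of radius $t\le1$ stay near the sphere, and for $t=1$ they are near $\hat z$. The normalized averages form a homotopy, so $Q=0$ [18]. Hence, after translations, $F(\mathbf m_k;B_1)\ge c$.

Pass to a vague limit of $f_k$. Let $r_k\to\infty$ so slowly that $F(\mathbf m_k;B_{2r_k})$ tends to the mass of this limit. By Eq. (6) we can cut at a radius in $(r_k,2r_k)$ with $\eta+\bar I\to0$. By Eq. (8), $G\to0$ for both pieces.

The inner pieces have tight energy densities, and positive charge because their energy is at least $c$. By Fatou's lemma, the limit $\sigma$ of their charge densities has $\int|\hat\sigma|^2/|k|<\infty$. The mean of $|\hat\sigma|^2$ over large discs thus tends to zero, and Wiener's theorem shows that $\sigma$ has no atoms. By (J), $\sigma$ is the charge density of the weak limit. This limit is optimal by lower semicontinuity.

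The outer pieces have smaller charge than $\mathbf m_k$. If it is not positive, then $F\le G\to0$ for them. Otherwise we repeat the argument, which ends after finitely many steps. ∎

Let $\Sigma_L$ be the set of points within $2L$ of $\Sigma$. We call a texture *fissile* if for every $L\ge1$ there is a line with $\eta\le M$ such that $F(\mathbf m_\pm)\le F(\mathbf m)-1$ and

$$G(\mathbf m)>G(\mathbf m_+)+G(\mathbf m_-)+\eta+\frac{c_0}LF(\mathbf m;\Sigma_L). \tag{9}$$

The constants $M$ and $c_0\le1$, and the constant $F_0$ below, depend only on $\gamma$ and are fixed in the next proof.

**Lemma 3.** *Optimal textures exist, and $Q_*<\infty$. For each $\theta\in(0,1)$ there are $R\ge2$ and $c_\theta>0$ such that every planar texture satisfies one of the following:*

*(a) $G\ge c_\theta F$;*

*(b) $1\le Q\le Q_*$, $F\le F_0$, and $F(\mathbb R^2\setminus B_R(x))\le\theta$ for some $x$;*

*(c) it is fissile.*

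*Proof. Large textures.* Suppose $E\le2\mu Q$. We average over lines, as Frank, Killip and Nam did for liquid drops [19]. For lines with unit normal $\omega$,

$$\int I\,dt=\iint\rho(x)\rho(y)\frac{[\omega\cdot(y-x)]_+}{|x-y|}.$$

The average of this over $\omega$ is $Q^2/\pi$. Fix $\omega$ for which it is at least that large.

Lines that leave less than $\alpha F$ on one side contribute at most $2\alpha F^2$. Lines with $\eta>M$ have measure at most $F/M$ and contribute at most $FE/(\gamma M)$. Since $F\le E\le2\mu Q$, we can fix $\alpha$ and $M$ so that the remaining lines contribute at least $Q^2/4$. On the other hand,

$$\int\Big[C_M(1+\sqrt E)\eta+\eta+\frac{F(\Sigma_L)}L\Big]dt\le CQ^{3/2}.$$

If $F\ge F_0$ with $F_0$ large, then $\gamma I$ exceeds the bracket on one of the remaining lines. For this line Eq. (8) gives Eq. (9), and $F(\mathbf m_\pm)\le(1-\alpha)F+C_MM\le F-1$. So the texture is fissile. An optimal texture cannot satisfy Eq. (9). It therefore has $F<F_0$ and bounded charge.

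*Existence.* Suppose there were no optimal texture. By Lemma 2, $G$ would be bounded away from zero for $Q\ge1$ and $F\le F_0$. Also, $E>2\mu Q$ implies $G\ge F/2$. Hence $G\ge cF$ for every non-fissile texture. Since $F(\mathbf m_+)+F(\mathbf m_-)\ge F(\mathbf m)$, induction on $\lceil F\rceil$ extends this bound to all textures. Then $G\ge4\pi cQ$ always, contrary to the definition of $\mu$.

*The alternatives.* Suppose $\mathbf m_k$ violates all three, with $R=k$ and $c_\theta=1/k$. Then $Q\ge1$, $F<F_0$ and $G\to0$, so Lemma 2 applies. If $p=1$, then (b) holds for large $k$. Thus $2\le p\le F_0$.

Let $d$ be the diameter of the set of centers, and project the centers on the direction of a diameter. The projections leave a gap of length at least $d/p$. Consider the perpendicular lines through the middle third of this gap. Over these lines $\int\eta\,dt\to0$, while $\int I\,dt$ is the integral of $\rho(x)\rho(y)$ against a kernel with values in $[0,1]$. Near each pair of centers the kernel is asymptotically constant. The constant is at least $1/(3p)$ for an ordered pair across the gap. All centers carry positive integer charge, so $\liminf\int I\,dt\ge1/(3F_0)$.

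Since $I$ is bounded above, we may discard the lines with $\eta>\min(M,1/C_M)$, whose measure tends to zero. Take $c_0=\min(1,\gamma/24F_0^2)$, so that $\int c_0L^{-1}F(\Sigma_L)dt\le\gamma/(6F_0)$. Then some remaining line satisfies Eq. (9). Each of its sides has $F\ge4\pi-o(1)$, so $F(\mathbf m_\pm)\le F-1$. Thus $\mathbf m_k$ is fissile, a contradiction. ∎

An optimal texture must be of type (b). Take $\theta$ small and let $T(r)=F(\mathbb R^2\setminus B_r(x))$ for $r\ge R$. Averaging as in Eq. (6) gives a circle of radius in $(r,2r)$ with $\eta+\bar I\le CT(r)/r$. The outer piece has $F<4\pi$, hence zero charge. If $\mathbf m_+$ is the inner piece, Eq. (8) gives

$$G(\mathbf m_+)+T(2r)\le CT(r)/r. \tag{10}$$

So $T(r)$ and $G(\mathbf m_+)$ decay faster than any power of $r$, uniformly over optimal textures. In particular $P_*$ is finite.

### C. Skyrmions in a weak potential

Fix $\theta\le1/2$, the radius $R$ of Lemma 3, and $L\ge100R$. We call $x$ a *site* of $\mathbf m$, with charge $q\in\{1,\dots,Q_*\}$, if

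$$F(B_R(x))\le F_0,\qquad F(B_L(x)\setminus B_R(x))\le\theta,\qquad\Big|\int_{B_R(x)}\rho-q\Big|\le\theta.$$

A site has $F(B_R(x))>1$. Two sites are therefore either within $2R$ of each other or more than $L-R$ apart.

Consider an external potential with

$$0\le\phi\le K/L,\qquad|\nabla\phi|\le K/L^2. \tag{11}$$

A site is *low* if $\phi(x)<1/(KL)$. Put $c_1=\min(c_0,1/K)/(2F_0)$, which does not depend on $\theta$ or $L$.

**Lemma 4.** *Given $K$, take $\theta$ small, then $L$ large, then $v$ small. If $\mathbf m$ and $\phi$ are periodic and $\mathbf m$ has no low site, then*

$$G_v(\mathbf m)+\int_{\mathbb T}\phi\rho\ \ge\ \frac{c_1}{2L}F(\mathbf m). \tag{12}$$

*Proof. Planar textures.* Let $\mathcal N$ be the largest number of low sites at mutual distances above $2R$. We claim that

$$\Psi=G+\int\phi\rho+\frac{c_0}L\mathcal N-\frac{c_1}LF\ \ge0. \tag{13}$$

In case (a) this holds for large $L$. In case (b) the point $x$ is a site. Whether or not it is low,

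$$L\Psi\ge\min(c_0,1/K)-\theta K-F_0RK/L-c_1F_0\ge0.$$

In case (c), the sites of $\mathbf m_\pm$ farther than $L$ from the line are sites of $\mathbf m$ on the corresponding sides. Each of the other counted sites uses energy at least 1 in $\Sigma_L$. So

$$\mathcal N(\mathbf m_+)+\mathcal N(\mathbf m_-)\le\mathcal N(\mathbf m)+F(\mathbf m;\Sigma_L)+C\eta.$$

Equation (9) now gives $\Psi(\mathbf m)\ge\Psi(\mathbf m_+)+\Psi(\mathbf m_-)+(1-C_K/L)\eta$. Induction on $\lceil F\rceil$ proves the claim.

*Periodic textures.* We use a sliding localization [20]. Let $w(r)=(4v^2/\pi)e^{-4v^2r^2}$, and give the discs $B=B_r(z)$ the measure $dB=|w'(r)|\,dr\,dz$. Then

$$\int1_B(x)1_B(y)\,dB=\int\min\{w(|x-z|),w(|y-z|)\}\,dz=\operatorname{erfc}(v|x-y|).$$

Restricting $z$ to one cell gives $\int D(\rho1_B)\,dB=D_v(\rho)$. To justify this, cut off both $u$-integrals at $u_1$. The two kernels then differ by $\operatorname{erf}(vr)\operatorname{erfc}(u_1r)/r$, whose contribution vanishes as $u_1\to\infty$ by dominated convergence. The left side of Eq. (12) is therefore $\int Y\,dB$, where

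$$Y(B)=F(B)+\frac\gamma2D(\rho1_B)+\int_B(\phi-\mu)\rho.$$

With $\Sigma=\partial B$ and $vL\le1$, direct integration gives

$$\int F(B)\,dB=F,\qquad\int r\eta\,dB=2F,\qquad\int\Big[\eta+\frac{F(\Sigma_L)}L+1_{r<2}F(B)\Big]dB\le CvF.$$

Fix a large number $M'$. There are three kinds of disc.

1. If $r<2$, then $Y\ge-CF(B)$.

2. If $r\ge2$ and $\eta>M'$, we use $D(\rho1_B)\ge c(\int_B\rho)^2/r$. This follows by pairing $\rho1_B$ with a dilated cutoff function. It gives $Y\ge c_1F(B)/L-Cr\ge c_1F(B)/L-Cr\eta/M'$.

3. Otherwise we apply Eq. (13) to the inner piece from Lemma 1, for which $\mathcal N\le F(\Sigma_L)+C_{M'}\eta$. Estimating the collar by the Cauchy-Schwarz inequality, we get
$$Y\ge\frac{c_1}LF(B)-\frac{D(\rho1_B)}{M'}-C_{M'}\eta-\frac{F(\Sigma_L)}L.$$

We may assume $\gamma D_v(\rho)\le2(\mu+1)F$, since otherwise Eq. (12) is immediate. Hence $\int Y\,dB\ge(c_1/L-C/M'-C_{M'}v)F$. Choose $M'$ large and then $v$ small. ∎

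### D. The effective interaction

We now derive the inequality that takes the place of the superposition rule. For a charge distribution $\tau_i$ with total charge $q_i$ and center of charge $y_i$, let $P_i=\int(x-y_i)\otimes(x-y_i)\,\tau_i$ and $r_{ij}=|y_i-y_j|$. Suppose $\tau_i$ and $\tau_j$ are supported within $r_{ij}/3$ of their centers and have bounded absolute moments up to order three. Since $|\nabla^kW|\le C_kr^{-k-1}$ uniformly in $v$, Taylor's formula gives

$$D_v(\tau_i,\tau_j)=q_iq_jW(r_{ij})+\tfrac12(q_jP_i+q_iP_j):\nabla^2W(y_i-y_j)+O(r_{ij}^{-4}). \tag{14}$$

Here $\nabla^2$ is the Hessian. In the sums below, $i$ runs over one cell and $j$ over the plane.

**Lemma 5.** *For small $v$, every periodic texture can be cut into a periodic remainder $\mathbf m'$ and planar textures $\mathbf m_i$ of charges $q_i\in\{1,\dots,Q_*\}$. Correspondingly $\rho=\rho'+\sum_j\tau_j$, where $\int\tau_i=q_i$ and $\int(1+|x-y_i|^3)|\tau_i|\le C$. One has*

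$$\begin{aligned}G_v(\mathbf m)\ge{}&\sum_iG(\mathbf m_i)+cF(\mathbf m')-\frac{\gamma v}{\sqrt\pi}\sum_iq_i^2-Cv^2F(\mathbf m)\\&+\frac\gamma2\sum_{i\ne j}q_iq_j\big[W(r_{ij})+H_{ij}1_{r_{ij}\le1/v}\big],\end{aligned} \tag{15}$$

*where*

$$|H_{ij}|\le\min\Big(\frac{10^{-3}}{r_{ij}},\frac C{r_{ij}^3}\Big),\qquad H_{ij}=\frac12\Big(\frac{P_i}{q_i}+\frac{P_j}{q_j}\Big):\nabla^2W(y_i-y_j)+O(r_{ij}^{-4}). \tag{16}$$

*Proof.* Put $\lambda=\sqrt\theta$, and take $L\ge R/\lambda$ and $vL$ small. In this proof $C$ is independent of $\theta$ and $L$, while $C'$ may depend on them. Enlarge the cell until all nonzero periods are longer than $1/v$ and the sum of $W$ over them is below $1/L$.

*Selecting the sites.* Take a maximal periodic family of sites at mutual distances above $2R$. Among its periodic subsets choose one, $S$, that minimizes

$$\tfrac12\sum_{i\ne j}W(|x_i-x_j|)-\sum_iL^{-1}.$$

Removing or adding one site per cell shows that

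$$\sum_{j\in S,\,j\ne i}W(|x_i-x_j|)\le\frac2L\quad(i\in S),\qquad\sum_{j\in S}W(|x_l-x_j|)\ge\frac1{2L}\quad(l\notin S). \tag{17}$$

If $x_i$ is the point of $S$ nearest to $y$, then $|x_j-x_i|\le2|x_j-y|$. The first inequality thus bounds the sum of $(L+|x_j-y|)^{-1}$ over $|x_j-y|\le1/v$ by $C/L$. In particular a disc of radius $1/v$ contains at most $C/(vL)$ points of $S$. Summing over such discs,

$$\sum_{j\in S}U(|y-x_j|)\le\frac CL\quad\text{for all }y,\qquad U(r)=\frac{e^{-vr}}{L+r}. \tag{18}$$

For $r\ge L/40$ and $r'\ge r/2$ we have $W(r')+r|W'(r')|\le CU(r)$. Therefore

$$\phi(y)=\gamma\sum_{j\in S}q_jW\big(\max(|y-x_j|,L/40)\big)$$

satisfies Eq. (11), with a constant $K\ge4/\gamma$ that depends only on $\gamma$.

*Choosing the cuts.* Fix $i\in S$ and put the origin at $x_i$. Let $d_i>L-R$ be the distance to the nearest other point of $S$. For $k\ge0$ define

$$s_k=2^kL/20,\qquad A_k=F(B_{s_{k+1}}\setminus B_{s_k}),\qquad T_k=F(B_{d_i/2}\setminus B_{s_k}).$$

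Stop at the first $k$ for which $A_k\le\lambda2^kT_{k+1}$ or $s_{k+2}>d_i/8$. Then $s_{k+1}\le d_i/8$. If $k\ge1$, then $T_1<A_0/\lambda\le\lambda$, and $T_{l+1}\le T_l/(1+\lambda2^l)$ for $l<k$. In all cases it follows that

$$F(B_{s_{k+1}}\setminus B_R)\le3\lambda,\qquad A_l\le C'2^{-4l}\quad(l\le k). \tag{19}$$

By averaging, choose a radius $s\in(s_k,s_{k+1})$ for which

$$\eta_i\le\frac{3A_k}{s_k},\qquad J_i=\int_{R<|x|<s}\int_{s<|y|<d_i/2}\frac{f(x)f(y)}{|x-y|}\le\frac{9\lambda(A_k+T_{k+1})}{s_k}.$$

Cut along all these circles. Let $\mathbf m_i$ be the inner pieces and $\mathbf m'$ the remainder. Let $\tau_i$ be $\rho1_{B_s}$ minus the collar charge density of $\mathbf m'$ in $B_s$. For small $\lambda$, Eq. (19) and integrality give $\int\tau_i=Q(\mathbf m_i)=q_i$. Equation (19) also bounds the moments of $|\tau_i|$ and of $f(\mathbf m_i)$, up to order three, by $C'$.

We have $\eta_i\le C\lambda/L$. According to which stopping condition occurred, $A_k/s_k$ is at most $20\lambda T_{k+1}/L$ or at most $C\min(\lambda/d_i,C'/d_i^4)$. Hence

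$$\eta_i+J_i\le C\beta_i,\qquad\beta_i=\frac\lambda LF(\mathbf m';B_{d_i/2}(x_i))+\min\Big(\frac\lambda{d_i},\frac{C'}{d_i^4}\Big). \tag{20}$$

*The remainder has no low site.* Let $x$ be a site of $\mathbf m'$. If it is within $2L$ of $S$, then $\phi(x)\ge\gamma W(2L)\ge\gamma/4L$.

Otherwise $B_L(x)$ meets none of the removed discs. Indeed, if it met $B_s(x_i)$, then $s>L$, so $k\ge1$ and $B_R(x)\subset B_{d_i/2}(x_i)$. But the energy $F$ of $\mathbf m'$ in that disc is then at most $C\lambda<1$, which is impossible for a site. Thus $x$ is a site of $\mathbf m$, and it lies within $2R$ of an unselected member of the family. Equations (17) and (11) give $\phi(x)\ge\gamma/2L-2RK/L^2\ge\gamma/4L$. So Lemma 4 applies to $\mathbf m'$.

*The energy.* We expand $D_v(\rho'+\sum\tau_j)$. For the cross terms we claim

$$\Big|D_v(\rho',\tau_i)-q_i\int\rho'(y)W(|y-x_i|)dy\Big|\le C\lambda\int|\rho'(y)|U(|y-x_i|)dy+C\beta_i. \tag{21}$$

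On the support of $\rho'$, the potential of the core $\rho1_{B_R}$ differs from $q_iW$ by at most $C(\theta+R/L)U$. The rest of $\tau_i$ has $L^1$ norm at most $C\lambda$, so its potential outside $B_{d_i/2}$ is at most $C\lambda U$. By Eq. (7), its interaction with the part of $\rho'$ inside $B_{d_i/2}$ is at most $J_i+C\eta_i[1+F(\mathbf m';B_{d_i/2})]$. This proves Eq. (21).

For the self-energies we use Eq. (7) and $1/r-W(r)=2v/\sqrt\pi+O(v^3r^2)$. They give

$$D_v(\tau_i)\ge D(\rho(\mathbf m_i))-\frac{2v}{\sqrt\pi}q_i^2-C\eta_i-C'v^3.$$

The collars add at most $C\sum\eta_i$ to $F$. The discs $B_{d_i/2}(x_i)$ are disjoint, so Eqs. (18), (20) and (21) yield

$$\begin{aligned}G_v(\mathbf m)\ge{}&\Big[G_v(\mathbf m')+\int_{\mathbb T}\phi\rho'-\frac{C\lambda}LF(\mathbf m')\Big]+\frac\gamma2\sum_{i\ne j}D_v(\tau_i,\tau_j)\\&+\sum_i\Big[G(\mathbf m_i)-\frac{\gamma v}{\sqrt\pi}q_i^2-C'v^3-C\min\Big(\frac\lambda{d_i},\frac{C'}{d_i^4}\Big)\Big].\end{aligned}$$

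For small $\lambda$, Lemma 4 bounds the first bracket below by $c_1F(\mathbf m')/4L$.

Assign the last error term of each $i$ to the pair that $i$ forms with a nearest neighbor. Define $H_{ij}$ so that the pair term, including this error, equals $\frac\gamma2q_iq_j(W+H_{ij})$. Since $\int|x-x_i||\tau_i|\le C\lambda d_i$, we have $|y_i-x_i|\le\min(C\lambda d_i,C')$. A first-order Taylor estimate then gives $|H_{ij}|\le C\lambda/r_{ij}$, and Eq. (14) gives the rest of Eq. (16).

By the counting bound before Eq. (18), the terms $H_{ij}$ with $r_{ij}>1/v$ total at most $C'v^2$ per site. There are at most $F(\mathbf m)$ selected sites per cell. We finally fix $\theta$ and then $L$, both in terms of $\gamma$ only. ∎

### E. Triangular lattice

Ewald's formula reads [15]

$$\sum_{\Lambda_\varrho}W(|x|)=-2c_M\sqrt\varrho+\frac{2\sqrt\pi\varrho}v+\frac{2v}{\sqrt\pi}-\varrho\sum_{k\ne0}\frac{2\pi}{|k|}\operatorname{erfc}\frac{|k|}{2v}, \tag{22}$$

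where $k$ runs over the reciprocal lattice.

*Upper bound in Theorem 1.* Take an optimal texture of charge $Q_*$ and truncate it as in Eq. (10), with $r=a/8$. Its energy and its moments up to order three change by less than any power of $1/a$. Repeat it on the triangular lattice of density $\varrho=n/Q_*$. Sixfold symmetry gives

$$\sum_{\Lambda_\varrho}\nabla^2\frac1{|x|}=\frac12\,\mathbb 1\sum_{\Lambda_\varrho}\frac1{|x|^3}, \tag{23}$$

and the same holds shell by shell. Insert Eqs. (14), (22) and (23) in Eq. (4) and let $v\to0$. The result is the right side of Eq. (5), with the second moment of the chosen texture in place of $P_*$. Taking the infimum over textures proves the upper bound.

*Lower bound.* Consider a texture as in Theorem 2, and apply Lemma 5 with $v=n^{4/5}$. Put $N_S=\sum_iq_i$ and $\varrho=N_S/(Q_*|\mathbb T|)$. We have $F(\mathbf m)\le E\le CN$ and $|N-N_S|\le F(\mathbf m')$. Every pair term in Eq. (15) is nonnegative. Equations (4) and (15) and the upper bound therefore give $F(\mathbf m')=o(N)$, so $N_S/N\to1$ as $n\to0$.

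We claim that

$$\Delta(u)=\frac1{N_S}\sum_{i\ne j}q_iq_je^{-u^2r_{ij}^2}-Q_*\Theta_\varrho(u)\ \ge0. \tag{24}$$

To see this, keep each point of a large supercell independently with probability $q_i/Q_*$, repeat the result periodically, and apply (U). The mean density is $\varrho$. The function $\varrho\Theta_\varrho(u)$ is convex in $\varrho$, being a sum of terms $\varrho e^{-c/\varrho}$. Jensen's inequality and the limit of an infinite supercell give Eq. (24).

Now write $W$ as an integral of Gaussians, and combine Eqs. (4), (15), (22) and (24). The self-energy terms have the right sign because $\sum q_i^2\le Q_*N_S$. The reciprocal sum is smaller than any power of $n$. Replacing $N_S$ by $N$ in the Madelung and background terms costs $C(\sqrt n+n/v)F(\mathbf m')$, which is absorbed by $cF(\mathbf m')$. We obtain

$$\begin{aligned}E-N\big(\mu-c_M\gamma\sqrt{Q_*n}\big)\ge{}&\sum_iG(\mathbf m_i)+cF(\mathbf m')+\frac{\gamma N_S}{\sqrt\pi}\int_v^\infty\Delta\,du\\&+\frac\gamma2\sum_{0<r_{ij}\le1/v}q_iq_jH_{ij}-CNn^{8/5}.\end{aligned} \tag{25}$$

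Let $h(u)=\min(\frac12,b^2u^2)$. For a large enough constant $b$, Eq. (16) implies

$$|H_{ij}|\le\frac2{\sqrt\pi}\int_{1/r_{ij}}^{2/r_{ij}}h(u)e^{-u^2r_{ij}^2}du. \tag{26}$$

The $H$ term in Eq. (25) is thus bounded in modulus by $(\gamma N_S/\sqrt\pi)\int_v^\infty h(\Delta+Q_*\Theta_\varrho)du$. Since $h\le\frac12$ and $\int_0^\infty u^2\Theta_\varrho\,du=\sqrt\pi\zeta\varrho^{3/2}/4$, we conclude that

$$\sum_iG(\mathbf m_i)+F(\mathbf m')+N\int_v^\infty\Delta\,du\le CN\delta\sqrt n. \tag{27}$$

*Proof of Theorem 2.* The decomposition of $\rho$ follows from Lemma 5 and Eq. (27). We may take $a$ to be the spacing of $\Lambda_\varrho$, since this changes it by a relative amount $O(\delta\sqrt n)$.

Put $t_0^2=\frac16\ln(1/\delta)$. By Eq. (27) there is $t\in[t_0,t_0+1]$ with $\Delta(\sqrt k\,t/a)\le C\delta$ for $k=1,2,3$. Define

$$X_{ij}=e^{-t^2(r_{ij}^2/a^2-1)},\qquad\langle\psi(X)\rangle=\frac1{Q_*N_S}\sum_{i\ne j}q_iq_j\psi(X_{ij}).$$

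The triangular lattice has six vectors of length $a$, and the next length is $\sqrt3a$. Hence

$$\langle X^k\rangle=6+O(e^{-2t^2}+\delta e^{3t^2})=6+O(\delta^{1/3}),\qquad k=1,2,3.$$

It follows that

$$\langle X(X-1)^2\rangle\le C\delta^{1/3},\qquad\langle2X-X^2\rangle\ge6-C\delta^{1/3}. \tag{28}$$

Call a pair *close* if $X>2$, and a *bond* if $\frac12\le X\le2$. Bonds have length $a(1+O(t^{-2}))$. The first inequality shows that there are at most $C\delta^{1/3}N$ close pairs. It also gives the stated bound on the bond lengths. Moreover $2X-X^2\le1_{\rm bond}+8X(X-1)^2$, so $\langle1_{\rm bond}\rangle\ge6-C\delta^{1/3}$.

We need a counting fact. If a periodic set has $O(\delta^{1/3}N)$ points per cell, then for fixed $\ell$ only $O(\delta^{1/3}N)$ pairs of length at most $\ell a$ have an end in it. To prove this, tile the cell by tiles of size comparable to $a$ and diameter below $a/2$. Two points in one tile are close. A tile with $z$ points has $z^2\le1+2z(z-1)$. Now sum $zz'\le(z^2+z'^2)/2$ over pairs of tiles within distance $\ell a$, one of which meets the set.

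Discard all points that belong to a close pair. By the counting fact, this removes $O(\delta^{1/3}N)$ bonds. For large $t$ a remaining point has at most six bonds to remaining points, since seven would force a close pair. So in

$$\sum_iq_i\Big(6Q_*-\sum_{j\text{ bonded to }i}q_j\Big)\le C\delta^{1/3}N$$

every term is a nonnegative integer. All but $C\delta^{1/3}N$ points are therefore *regular*: they belong to no close pair and have six bonds to points of charge $Q_*$.

By the counting fact again, all but $C_\ell\delta^{1/3}N$ points have only regular points within $(\ell+2)a$. As $t\to\infty$, the six neighbors of a regular point approach a regular hexagon. Adjacent hexagons fit together into a triangular lattice, which leaves no room for further points. Thus, within distance $\ell a$ of such a point, the configuration is within $o(a)$ of a triangular lattice and all charges equal $Q_*$. Taking $\ell=2$ and $\delta_0$ small completes the proof. ∎

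### F. The size correction

It remains to prove the lower bound in Theorem 1. Take textures with $E/N\le\mathcal E(n)+n^2$, so that Sec. III E applies with $\delta=n$. Fix a large $\ell$ such that $\ell a$ is not a lattice distance.

First consider the pairs in Eq. (25) with $r_{ij}\notin[a/\ell,\ell a]$. For these, Eq. (26) involves only $u<2/(\ell a)$ or $u>\ell/a$. Their contribution is absorbed by the $\Delta$ term, up to $CN\int u^2\Theta_\varrho\,du$ over those values of $u$. This remainder is at most $\varepsilon_\ell Nn^{3/2}$, where $\varepsilon_\ell\to0$ as $\ell\to\infty$.

There are $O(N)$ other pairs. For them $\nabla^2W=\nabla^2r^{-1}+O(v^3)$, so by Eq. (16) they contribute

$$\frac\gamma2\sum_iP_i:\sum_{j:\,a/\ell\le r_{ij}\le\ell a}q_j\nabla^2\frac1{|y_i-y_j|}+o(Nn^{3/2}).$$

All but $o(N)$ points have an asymptotically triangular environment. By the counting fact, the others account for $o(N)$ of these pairs. Equation (23) therefore turns the expression into

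$$\frac{\gamma Q_*}4\sum_i\operatorname{tr}P_i\sum_{x\in\Lambda_\varrho,\,|x|\le\ell a}|x|^{-3}+o(Nn^{3/2}). \tag{29}$$

By Eqs. (20) and (27), all but $o(N)$ indices have $q_i=Q_*$ and $G(\mathbf m_i)+\eta_i=o(1)$. Along any sequence of such indices the moment bounds make the energy densities tight, so Lemma 2 applies with $p=1$. A subsequence of the recentered $\tau_i$ then converges to the charge density of an optimal texture of charge $Q_*$. The second moments converge because the third moments are bounded. Hence $\operatorname{tr}P_i\ge P_*-o(1)$ for these indices, while $P_i$ is bounded for the others.

There are $(1+o(1))N/Q_*$ points per cell. We insert Eq. (29) in Eq. (25), let $n\to0$, and then let $\ell\to\infty$. This proves Theorem 1. ∎

To restore the units, put $\langle r^2\rangle=P_*/(Q_*\kappa^2)$. The energy per unit charge is

$$\rho_s\mu+\frac{e^2}{\epsilon\ell_0}\Big[-0.7821\sqrt{Q_*|1-\nu|}+0.1412\,\frac{\langle r^2\rangle}{\ell_0^2}\frac{|1-\nu|^{3/2}}{\sqrt{Q_*}}+o(|1-\nu|^{3/2})\Big], \tag{30}$$

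with the coefficients rounded. As a check, the formal choice $Q_*=1$ and $\langle r^2\rangle=2\ell_0^2$ reproduces the coefficient $0.282$ known for the Wigner crystal of electrons in the lowest Landau level [21].

## IV. CONCLUSION

We have obtained the energy of the dilute quantum Hall NLσ-model through order $|1-\nu|^{3/2}$, at every nonzero Zeeman coupling and among all periodic textures. The ground state consists of skyrmions whose charge is the largest one that minimizes the energy per unit charge. They have local triangular order apart from a fraction $O(|1-\nu|^{1/3})$ of defects. Square, honeycomb and stripe arrangements, and mixtures of different charges in fixed proportions, are thereby excluded sufficiently close to $\nu=1$. The reduction to point charges in Lemma 5 is independent of Ref. 12, while the two theorems use it through (U).

We have not computed $Q_*$. Earlier calculations [8,9] suggest that it is 1 or 2, depending on the Zeeman energy. Our estimates do not resolve the exponentially small XY coupling, so they do not fix the relative orientation of the skyrmions. They also do not establish long-range translational order, or the square phase proposed at higher density.
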